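# Classical and quantum completeness on closed Lorentzian surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A symmetric operator is quantum complete if it is essentially self-adjoint, and classically complete if the Hamiltonian flow of its symbol exists for all time. Colin de Verdière and Le Bihan conjectured that these properties are equivalent for second-order differential operators on closed manifolds, and verified this for the wave operators of generic and of conformally flat Lorentzian tori. In this paper, we prove their conjecture for every closed Lorentzian surface, with arbitrary symmetric lower-order terms. Our main tool is a family of mollifiers whose width is built from the return map of a null foliation. These mollifiers preserve the maximal domain of the operator, with uniform bounds, and no arithmetic condition on the rotation number is needed. We then generalise the result to all second-order pseudodifferential operators of real principal type on closed surfaces. Such an operator is complete, in either sense, exactly when on each component of its characteristic surface either every leaf is closed or no leaf is closed.

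## 1. Introduction

A formally symmetric operator $P$ on a manifold defines two evolutions: the Schrödinger equation $\partial_t u=iPu$, and the Hamiltonian flow of the symbol of $P$. The first is determined uniquely when $P$ is essentially self-adjoint, and the second exists for all time when no trajectory escapes to infinity in finite time. The prototypical link between these properties is that the Laplacian of a complete Riemannian manifold is essentially self-adjoint [6]. On non-compact manifolds they differ in general, already for Schrödinger operators on the line [14, Section X.1]. For wave operators, essential self-adjointness is known on non-trapping asymptotically Minkowski spaces [13, 17], while Kamiński [10] constructed a complete, globally hyperbolic spacetime on which it fails.

On a closed manifold, a trajectory can escape only by reaching infinite frequency, as happens on the Clifton–Pohl torus. Colin de Verdière and Le Bihan [3, Conjecture 1.1] conjectured that classical and quantum completeness are equivalent for formally symmetric second-order differential operators on closed manifolds. They proved this on the circle when the leading coefficient has zeros of finite order, and Taira [16] treated real principal type operators on the circle. For a Lorentzian torus, it is shown in [3] that:

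1. both properties fail if some closed null curve has a return map that is not tangent to the identity to infinite order, which is the generic case; and
2. both properties hold if the metric is conformally flat.

These results leave open the tori with infinitely degenerate closed null curves. They also leave open those whose null foliations are topologically linear but which are not conformally flat. The second class is the more subtle, because the conjugacy to a linear foliation can be singular [1], and then there is no smooth linear model in which to separate variables.

In this paper, we settle all of these cases. We prove that *the wave operator of a closed Lorentzian surface is essentially self-adjoint if and only if the surface is geodesically complete*, and that neither property is affected by lower-order terms. We also prove the equivalence for every second-order pseudodifferential operator of real principal type on a closed surface (Theorem 5.1). In this dimension and order, this gives the extension to pseudodifferential operators asked for at the end of [3].

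The null geodesics of Lorentzian tori are already understood. By results of Carrière and Rozoy [2] and Mounoud [12], they are all complete exactly when the null foliations are topologically linear. Our main task is to connect this condition with the domain of the operator. We do so with a variable-width version of the mollifiers of Friedrichs [5]. The width comes from sums of derivatives of iterates of a circle map, which are familiar from the work of Herman [8], and it is controlled by Denjoy's inequality. We also include the classical estimates needed for non-null trajectories and lower-order terms.

Section 2 contains the definitions. In Section 3 we use return maps to construct the widths of the mollifiers, and in Section 4 we analyse wave operators on tori by elementary means. Section 5 treats general operators on general surfaces, and Section 6 discusses the scope of the results. A symplectic normal form is proved in Appendix A.

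## 2. Preliminaries and definitions

In this section, we define the two notions of completeness and the operators we consider. All manifolds and coefficients are $C^\infty$. We write $\Psi^m$ for the classical pseudodifferential operators of order $m$, and give a vector field $X$ the symbol $i\zeta(X)$, where $\zeta$ is the covector. Norms without subscripts are $L^2$ norms, and inner products are linear in the first argument.

### 2.1. Classical and quantum completeness

Let $M$ be a closed surface with a smooth positive density, and let $P\in\Psi^2(M)$ be formally symmetric. Its **maximal domain** is
$$D_{\max}(P)=\{u\in L^2\mid Pu\in L^2\},$$
with the graph norm $\|u\|+\|Pu\|$. Its **minimal domain** $D_{\min}(P)$ is the closure of $C^\infty(M)$ in this norm. The operator is essentially self-adjoint exactly when the two domains coincide. We use two elementary facts.

* **(F1)** If $u\in D_{\min}(P)$, then $\operatorname{Im}\langle Pu,u\rangle=0$.
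* **(F2)** If the $u_n$ are smooth, $u_n\to u$ in $L^2$, and $\|Pu_n\|$ is bounded, then $u\in D_{\min}(P)$.

The second holds because $Pu_n\to Pu$ weakly, and a closed subspace of $L^2\times L^2$ is weakly closed.

Let $p_2$ be the principal symbol of $P$, and let $p$ be a real classical symbol on $T^*M$ with leading term $p_2$. We say $p$ is **complete** if its Hamiltonian vector field $H_p$ is complete. In [3], a differential operator is called classically complete when the sum of its principal and subprincipal symbols is complete. Our results hold for every choice of $p$, and so in particular for that one.

### 2.2. Operators of real principal type

Let $\operatorname{Char}P=\{p_2=0\}\subset T^*M\setminus0$.

**Definition 2.1.** The operator $P$ is of **real principal type** if $H_{p_2}$ and the radial vector field $\zeta\cdot\partial_\zeta$ are linearly independent at every point of $\operatorname{Char}P$.

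We do not impose any non-trapping condition. If $p_2$ is the dual of a Lorentzian metric, the definition is satisfied, since $H_{p_2}$ projects to a nonzero vector on $M$. It is also satisfied by operators of Tricomi type, such as $\partial_x^2+\sin(2\pi x)\partial_y^2$ on $\mathbb R^2/\mathbb Z^2$.

Identifying covectors on the same ray gives the **characteristic surface** $\Sigma=\operatorname{Char}P/\mathbb R_+$. The direction of $H_{p_2}$ descends to a non-singular oriented foliation of $\Sigma$, and every component of $\Sigma$ is a torus (see Appendix A). In the Lorentzian case, $\Sigma$ is a fourfold cover of $M$ and its leaves cover the null curves.

**Definition 2.2.** A non-vanishing vector field on a torus, or the foliation it defines, is **linearisable** if either all of its orbits are closed or none is.

By Denjoy's theorem [4], this is the same as being homeomorphic to a linear foliation.

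### 2.3. Wave operators on a torus

Let $N$ be a torus with a frame of vector fields $(X,Y)$, and write
$$[X,Y]=\kappa X+\lambda Y .$$
Let $\phi_t$ and $\psi_s$ be the flows of $X$ and $Y$. We give $N$ the area form $\mu$ with $\mu(X,Y)=1$, for which $\operatorname{div}X=-\lambda$ and $\operatorname{div}Y=\kappa$. On $T^*N$ we set
$$\xi=\zeta(X),\qquad \eta=\zeta(Y),\qquad \Gamma=\{\xi=0,\ \eta>0\}.$$

For real functions $a$ and $b$, let $\nabla_X=X+ia$ and $\nabla_Y=Y+ib$, and define
$$P_0=\tfrac12\left(\nabla_Y^*\nabla_X+\nabla_X^*\nabla_Y\right).\tag{2.1}$$
This operator is formally symmetric with principal symbol $\xi\eta$. The functions $a$ and $b$ contribute a first-order term with principal symbol $a\eta+b\xi$. Hence every formally symmetric differential operator with principal symbol $\xi\eta$ has the form (2.1), up to a real potential.

Set $Z=\nabla_Y+\kappa=-\nabla_Y^*$ and $F=Xb-Ya-\kappa a-\lambda b$. Expanding the commutator $[\nabla_X,\nabla_Y]$ gives
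$$\nabla_X\nabla_Y=Z\nabla_X+\lambda\nabla_Y+iF.\tag{2.2}$$
Since $\nabla_X^*=-\nabla_X+\lambda$, it follows that
$$P_0=-Z\nabla_X-\tfrac i2F.\tag{2.3}$$

## 3. Return maps and scale functions

In this section, we collect the information we need about the flow of $X$. Nothing is assumed about the flow of $Y$. We fix a smooth non-decreasing function $\chi\colon\mathbb R\to[0,1]$ that equals $0$ near $(-\infty,0]$ and $1$ near $[1,\infty)$.

### 3.1. Return maps

Suppose first that $X$ is linearisable. If it has no closed orbit, then it has a closed transversal met by every orbit, and the return map has irrational rotation number [11, Section 14.2]. If all orbits are closed, their local return maps are the identity, so they are the fibres of a trivial circle bundle. In both cases we can write
$$N=(\mathbb R\times S^1)/\big((x+1,y)\sim(x,f(y))\big),\tag{3.1}$$
where $X$ is parallel to $\partial_x$, $Yy>0$, and $f$ is an orientation-preserving diffeomorphism that is the identity or has irrational rotation number.

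There are then integers $0<q_1<q_2<\cdots$ and a constant $v$ such that
$$|\log Df^{q_n}|\le v\quad\text{on }S^1.\tag{3.2}$$
For the identity this is trivial. Otherwise it is Denjoy's inequality [4, 8], in which the $q_n$ are the denominators of the convergents of the rotation number and $v$ is the total variation of $\log Df$.

Suppose next that $X$ is not linearisable. A closed orbit cannot bound a disc, so cutting $N$ along one gives an annulus. By the Poincaré–Bendixson theorem, a non-closed orbit spirals onto a closed orbit. Take a short orbit segment of $Y$ through that closed orbit, parametrised by its flow time $y$, and let $f_0$ be the local return map. There is a point $y_1$ whose iterates under $f_0$ converge strictly monotonically to the closed orbit.

Let $I$ be the open interval between $f_0(y_1)$ and $y_1$. Its iterates are pairwise disjoint, so no forward orbit starting in $I$ returns to $I$. The map $(t,y)\mapsto\phi_t(y)$ is therefore a diffeomorphism from $(0,\infty)\times I$ onto an open set $B\subset N$. We call $B$ a **wandering band**, and use $(t,y)$ as coordinates on it.

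### 3.2. Motivating the scale functions

A function that is constant along the orbits of $X$ may be very rough in the direction of $Y$. To smooth it, we average over orbit segments of $Y$ of some small length $h$. The flow of $X$ stretches such segments at the rate $-\lambda$. If $h$ is constant, averaging therefore commutes with $X$ only up to an error of size one, and the second derivative in $P_0$ turns this into an error of size $1/h$.

We would thus like $Xh+\lambda h=0$. A smooth positive solution would give a smooth invariant density for $f$, which need not exist. However, since only one derivative is lost, it is enough to solve the equation up to an error of size $h^2$. This is always possible when $X$ is linearisable.

### 3.3. The scale functions

**Proposition 3.1.** *Suppose $X$ is linearisable. There are smooth functions $h_n>0$ and $\varepsilon_n$ on $N$, and a constant $C$ independent of $n$, such that $\max h_n\to0$ and*
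$$Xh_n+\lambda h_n=\varepsilon_nh_n^2,\qquad |Yh_n|\le\tfrac12,\qquad|\varepsilon_n|\le C,\qquad|Y\varepsilon_n|\le C/h_n.\tag{3.3}$$

*Proof.* On $S^1$, define
$$\rho_n=\sum_{j=0}^{q_n-1}Df^j,\qquad d_n=Df^{q_n}-1,$$
so that $(\rho_n\circ f)\,Df=\rho_n+d_n$. Keeping only the terms $j=q_1,\dots,q_{n-1}$ and using (3.2), we find $\rho_n\ge(n-1)e^{-v}$. For $j\le q_n$, the chain rule gives
$$|D\log Df^j|=\Big|\sum_{i<j}\Big(\frac{D^2f}{Df}\circ f^i\Big)Df^i\Big|\le C\rho_n .$$
Together with (3.2), this yields
$$|D\rho_n|\le C\rho_n^2,\qquad|d_n|\le C,\qquad|Dd_n|\le C\rho_n.\tag{3.4}$$

For $0\le x\le1$, consider the one-form
$$\omega_n=\big(\rho_n(y)+\chi(x)d_n(y)\big)\,dy .$$
It equals $\rho_n\,dy$ near $x=0$ and $f^*(\rho_n\,dy)$ near $x=1$, so it is a smooth form on the torus (3.1). Let $R_n=\omega_n(Y)$. After discarding finitely many $n$, we have $C^{-1}\rho_n\le R_n\le C\rho_n$, and (3.4) gives $|YR_n|\le CR_n^2$. Since $\omega_n(X)=0$,
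$$XR_n-\lambda R_n=d\omega_n(X,Y)=\chi'(x)\,d_n(y)\,(dx\wedge dy)(X,Y).$$
By (3.4), this function is bounded uniformly in $n$, and its derivative along $Y$ is $O(R_n)$.

Now set $h_n=\delta/R_n$ and $\varepsilon_n=-(XR_n-\lambda R_n)/\delta$. For a sufficiently small fixed $\delta>0$, all the statements hold. ∎

### 3.4. Estimates on a wandering band

On a wandering band, write $\partial_t=X$ and $\partial_y=hY+\beta X$. The identity $[\partial_t,\partial_y]=0$ gives
$$\partial_th=-\lambda h,\qquad\partial_t\beta=-\kappa h,\qquad h(0,y)=1,\qquad\beta(0,y)=0.\tag{3.5}$$
In particular, $h>0$, and
$$Yy=1/h,\qquad Yt=-\beta/h,\qquad\mu=h\,dt\wedge dy .\tag{3.6}$$
The next lemma is a form of the distortion argument of Denjoy and Schwartz [4, 15]. Lengths are measured in a fixed Riemannian metric on $N$.

**Lemma 3.2.** *After shrinking $I$, there are $y_0\in I$ and $C$ such that $\int_0^\infty h(t,y_0)\,dt<\infty$ and, on $B$,*
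$$h(t,y)\le Ch(t,y_0),\qquad h+|dh|\le C,\qquad|dy|+|dt|\le C/h .$$

*Proof.* Let $\Lambda(t,y)=\int_0^th(t',y)\,dt'$. Since $B$ has finite area, (3.6) shows that $\Lambda(\infty,y_0)<\infty$ for some $y_0\in I$. By (3.5), $|\beta|\le C\Lambda$ and $h\le1+C\Lambda$. An integration by parts gives
$$\partial_y\log h=-\int_0^t(hY\lambda+\beta X\lambda)\,dt'=-\beta\lambda-\int_0^th\,(Y\lambda+\kappa\lambda)\,dt' .$$
Thus $|\partial_y\log h|\le C\Lambda$. It follows that $|\partial_y\Lambda|\le C\Lambda^2$, that is, $|\partial_y(1/\Lambda)|\le C$.

Hence $\Lambda$ is bounded, uniformly in $t$, on a small interval around $y_0$. There, $h$, $\beta$ and $\partial_y\log h$ are bounded, and so is $Yh=\partial_y\log h+\beta\lambda$. The lemma now follows from (3.5) and (3.6). ∎

## 4. Analysis of wave operators on a torus

Alongside $P_0$, we consider Hamiltonians of the form
$$K=(\xi+a)\eta+V,\tag{4.1}$$
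where $V$ is a real symbol of order zero, defined for large $\eta$ in a conic neighbourhood of $\Gamma$. This section is devoted to the proof of the following theorem.

**Theorem 4.1.**

**(a)** *If $X$ is linearisable, there are operators $J_n$ that are uniformly bounded on $L^2(N)$ and on $D_{\max}(P_0)$, and that converge strongly to the identity on $L^2(N)$. Moreover, $\nabla_Y^jJ_nu\in L^2$ for all $j\geq 0$ and $u\in L^2$.*

**(b)** *If $X$ is not linearisable, there are functions $u_\nu\in D_{\max}(P_0)$, bounded in $L^2$, such that $\operatorname{Im}\langle P_0u_\nu,u_\nu\rangle=-\nu/2+O(1)$ as $\nu\to\infty$.*

**(c)** *The operator $P_0$ is essentially self-adjoint if and only if both $X$ and $Y$ are linearisable.*

**(d)** *There is a trajectory of $H_K$ in $\{K=0\}$ along which $\eta\to\infty$ in finite positive or negative time if and only if $X$ is not linearisable.*

### 4.1. Averaging operators

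Let $U_s=e^{s\nabla_Y}$ and $W_s=e^{sZ}$. Explicitly,
$$U_su=\exp\Big(i\int_0^sb\circ\psi_r\,dr\Big)\,u\circ\psi_s,\qquad W_s=e_sU_s,\qquad e_s=\exp\int_0^s\kappa\circ\psi_r\,dr .$$
For a smooth function $k(z,s)$ on $N\times\mathbb R$ with compact support, define
$$U[k]u(z)=\int k(z,s)\,(U_su)(z)\,ds,$$
and define $W[k]$ in the same way. These operators act continuously on smooth functions and on distributions. It is therefore enough to check identities between them on smooth functions.

**Lemma 4.2.** *Let $0<h\le1$ be smooth with $|Yh|\le\frac12$. Suppose $k(z,s)$ vanishes for $|s|>h(z)$ and satisfies $|k(z,s)|\le C_0/h(z)$. Then $U[k]$ and $W[k]$ have norm at most $CC_0$ on $L^2$, where $C$ does not depend on $h$ or $k$.*

*Proof.* By the Cauchy–Schwarz inequality,
$$|U[k]u(z)|^2+|W[k]u(z)|^2\le\frac{CC_0^2}{h(z)}\int_{|s|\le h(z)}|u(\psi_sz)|^2\,ds .$$
We integrate over $z$ and substitute $z'=\psi_sz$, whose Jacobian is bounded above and below. For $|s|\le h(z)$, we have $\frac12h(z)\le h(z')\le\frac32h(z)$. Hence $|s|\le2h(z')$ and $1/h(z)\le3/(2h(z'))$, so the integral in $s$ is bounded for each $z'$. ∎

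### 4.2. Mollifiers when $X$ is linearisable

Fix $\vartheta\in C_c^\infty(-1,1)$ with integral one. Write $h=h_n$ and $\varepsilon=\varepsilon_n$ for the functions of Proposition 3.1, with $n$ large, and define
$$J_n=U[k],\qquad k(z,s)=\frac1{h(z)}\,\vartheta\Big(\frac s{h(z)}\Big).$$
By Lemma 4.2, the $J_n$ are uniformly bounded on $L^2$. For continuous $u$, $J_nu\to u$ uniformly, so $J_n\to1$ strongly. Integration by parts in $s$ gives
$$\nabla_YU[k]=U[Yk-\partial_sk]\tag{4.2}$$
for any kernel, and iterating shows that $\nabla_Y^jJ_nu\in L^2$.

It remains to bound $J_n$ in the graph norm. By (2.2),
$$\frac{d}{dr}\big(W_{s-r}\nabla_XU_r\big)=W_{s-r}(\lambda\nabla_Y+iF)U_r .$$
Integrating from $0$ to $s$, we obtain
$$\nabla_XU_s=W_s\nabla_X+\ell\,\partial_sU_s+im\,U_s,\tag{4.3}$$
where
$$\ell=\int_0^se_r\,(\lambda\circ\psi_r)\,dr=\lambda s+s^2\ell_2,\qquad m=\int_0^se_r\,(F\circ\psi_r)\,dr=s\,m_1 .$$
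The functions $\ell_2(z,s)$ and $m_1(z,s)$ are smooth and independent of $n$. Multiplying (4.3) by $k$ and integrating by parts gives
$$\nabla_XJ_n=W[k]\nabla_X+U[k_0],\qquad k_0=Xk-\partial_s(\ell k)+imk.\tag{4.4}$$

We apply $Z$ to each of these two terms, using the identities
$$Xk=-\frac{Xh}{h}\,\partial_s(sk),\qquad Yk=-\frac{Yh}{h}\,\partial_s(sk).\tag{4.5}$$
For the first term, $ZW_s=W_sZ=\partial_sW_s$. Hence $ZW[k]=W[Yk]+W[k]Z$, and (4.5) with an integration by parts gives
$$ZW[k]=W[k_1]Z,\qquad k_1=\Big(1+\frac{s\,Yh}{h}\Big)k.\tag{4.6}$$
Clearly $|k_1|\le C/h$.

For the second term, let $\sigma=s/h$. By (3.3) and (4.5),
$$k_0=-\partial_s\big[(\varepsilon hs+s^2\ell_2)k\big]+ism_1k
=-\varepsilon\,(\sigma\vartheta)'-\ell_2\,(\sigma^2\vartheta)'-h(\partial_s\ell_2)\,\sigma^2\vartheta+im_1\,\sigma\vartheta,$$
where $\vartheta=\vartheta(\sigma)$ and primes denote derivatives in $\sigma$. Each of the four summands is a fixed function of $\sigma$, supported in $(-1,1)$, times a coefficient $c(z,s)$. By (3.3), these coefficients satisfy $|c|\le C$ and $|Yc|+|\partial_sc|\le C/h$. We also have $|Y\sigma|+|\partial_s\sigma|\le C/h$ for $|\sigma|\le1$. Therefore, by (4.2),
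$$ZU[k_0]=U[k_2],\qquad k_2=Yk_0-\partial_sk_0+\kappa k_0,\qquad|k_2|\le C/h.\tag{4.7}$$

Combining (4.4), (4.6) and (4.7), we arrive at
$$Z\nabla_XJ_n=W[k_1]\,Z\nabla_X+U[k_2].$$
Lemma 4.2 applies to both $k_1$ and $k_2$. By (2.3),
$$\|P_0J_nu\|\le C\big(\|P_0u\|+\|u\|\big)\qquad\text{for all }u\in D_{\max}(P_0),$$
with $C$ independent of $n$. This proves (a) of Theorem 4.1.

### 4.3. Escaping waves when $X$ is not linearisable

Let $B$ be a wandering band, and choose a real $\alpha\in C_c^\infty(I)$ with $\int\alpha^2\,dy=1$. On $B$, define
$$w_\nu=\alpha(y)\exp\Big(i\nu y-i\int_0^ta(t',y)\,dt'\Big),$$
so that $\nabla_Xw_\nu=0$. Let $u_\nu=\chi(t)w_\nu$, extended by zero to $N$. These functions are uniformly bounded.

For fixed $\nu$, the functions $(\chi(t)-\chi(t-L))w_\nu$ belong to $C_c^\infty(B)$ and converge to $u_\nu$ in $L^2$ as $L\to\infty$. Their images under $\nabla_X$ are $(\chi'(t)-\chi'(t-L))w_\nu$. Since $B$ has finite area, the area of $\{L\le t\le L+1\}$ tends to zero. Thus, as distributions on $N$,
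$$\nabla_Xu_\nu=\chi'(t)w_\nu\in C_c^\infty(B).$$
By (2.3), $u_\nu\in D_{\max}(P_0)$. Since $Yy=1/h$, we find
$$P_0u_\nu=-\frac{i\nu}{h}\chi'(t)\,w_\nu+O_{L^2}(1).\tag{4.8}$$
Using $\mu=h\,dt\wedge dy$, we obtain
$$\langle P_0u_\nu,u_\nu\rangle=-i\nu\iint\chi'(t)\chi(t)\,\alpha(y)^2\,dt\,dy+O(1)=-\frac{i\nu}2+O(1).$$
This proves (b) of Theorem 4.1.

### 4.4. Essential self-adjointness

The operator (2.1) is unchanged when $(X,a)$ and $(Y,b)$ are exchanged. If either vector field is not linearisable, then (b) and (F1) show that $P_0$ is not essentially self-adjoint.

If both are linearisable, (a) gives operators $J_n$ that average along $Y$ and operators $J_n'$ that average along $X$. The map $(t,s)\mapsto\psi_s\phi_t(z)$ is a diffeomorphism near the origin, uniformly in $z$. Hence $J_n'J_n$ has a smooth kernel for large $n$. For $u\in D_{\max}(P_0)$, the smooth functions $J_n'J_nu$ converge to $u$ in $L^2$ and are bounded in the graph norm. By (F2), $u\in D_{\min}(P_0)$. This proves (c) of Theorem 4.1.

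### 4.5. Classical trajectories

On $\{K=0\}$ we have $\xi+a=O(1/\eta)$. Since $H_\xi\,\eta=\kappa\xi+\lambda\eta$, Hamilton's equations for large $\eta$ give
$$\dot z=\eta X+O(1/\eta),\qquad\dot\eta=\lambda\eta^2+O(\eta),\tag{4.9}$$
where $z\in N$ is the base point and a dot denotes the derivative in the Hamiltonian time $\tau$.

Suppose first that $X$ is linearisable, and that $\eta\to\infty$ as $\tau$ tends to a finite time $\tau_*$. Let $w=h_n\eta$. By (3.3), $|dh_n|$ is bounded uniformly in $n$, and (4.9) gives
$$\dot w=\varepsilon_nw^2+O(1+w).$$
Thus $|\dot w|\le C$ whenever $w\le1$, with $C$ independent of $n$. Choose $\tau_0$ such that $C|\tau_*-\tau_0|<\frac12$ and (4.9) holds between $\tau_0$ and $\tau_*$. Then choose $n$ so large that $w(\tau_0)<\frac12$. It follows that $w<1$ between $\tau_0$ and $\tau_*$. Hence $\eta<1/\min h_n$ there, a contradiction.

Suppose next that $X$ is not linearisable, and take the band of Lemma 3.2. Let $w=h\eta$. Start a trajectory at $(t,y)=(1,y_0)$ with $w=w_0$ large, choosing $\xi$ near $-a$ so that $K=0$. While the trajectory is in $B$ and $\eta$ is large, (3.5), (4.9) and Lemma 3.2 give
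$$\dot w=O(1+w),\qquad\dot y=O(1/w),\qquad h\dot t=w+O(1/w).$$
For $0\le\tau\le1$, Gronwall's inequality gives $w\ge cw_0$, with $c>0$ independent of $w_0$. Therefore $\eta=w/h$ remains large, $|y-y_0|=O(1/w_0)$, and $t$ increases. The estimates thus remain valid for all $\tau\in[0,1]$ for which the trajectory exists. If it existed on all of $[0,1]$, we would have
$$\int_1^\infty h(t,y_0)\,dt\ge\frac1C\int_0^1h\dot t\,d\tau\ge\frac{cw_0}{2C},$$
which is false for large $w_0$. So the trajectory leaves every compact subset of the domain of $K$ in finite time. Since $\xi$ is bounded and $\eta$ remains large, $\eta\to\infty$. This proves (d), and completes the proof of Theorem 4.1.

### 4.6. Examples

On $\mathbb R^2/\mathbb Z^2$, consider the metric $g=dx\,(dy-A(x,y)\,dx)$. Its wave operator is a constant multiple of $P_0$, with $X=\partial_x+A\partial_y$, $Y=\partial_y$ and $a=b=0$. All orbits of $Y$ are closed. By Theorem 4.1, $\Box_g$ is essentially self-adjoint exactly when the return map $f$ of $X$ is periodic or has no periodic point. Neither of the following examples is covered by the results of [3].

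1. If $A=\exp(-1/\sin^2\pi y)$, then $X$ has a single closed orbit, whose return map is tangent to the identity to infinite order. The wave operator is not essentially self-adjoint.
2. Every orientation-preserving circle diffeomorphism is the return map for some $A$. Take one with irrational rotation number whose conjugacy to the rotation is not absolutely continuous [1]. The foliation defined by $X$ is not smoothly linear, but the wave operator is essentially self-adjoint.

## 5. Generalisation to operators of real principal type

In this section, we extend the analysis to arbitrary closed surfaces, by showing that (2.1) is a model for $P$ near each component of its characteristic set.

**Theorem 5.1.** *Let $M$ be a closed surface, and let $P\in\Psi^2(M)$ be formally symmetric and of real principal type. Let $p$ be any real classical symbol on $T^*M$ whose leading term is the principal symbol $p_2$ of $P$. The following are equivalent.*

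**(a)** *$P$ is essentially self-adjoint on $C^\infty(M)$.*

**(b)** *$H_p$ is complete on $T^*M$.*

**(c)** *$H_{p_2}$ is complete on $\operatorname{Char}P$.*

**(d)** *The foliation of every component of $\Sigma$ is linearisable.*

**Corollary 5.2.** *The conjecture of Colin de Verdière and Le Bihan holds for every formally symmetric second-order differential operator with Lorentzian principal symbol on a closed surface. In particular, the wave operator of a closed Lorentzian surface is essentially self-adjoint if and only if the surface is geodesically complete.*

The proof uses the following normal form, which is established in Appendix A.

**Lemma 5.3.** *Let $N$ be a component of $\Sigma$, and let $\mathcal C\subset\operatorname{Char}P$ be the cone over it. Then $N$ is a torus with a frame $(X,Y)$, where $X$ is tangent to the foliation, for which the following holds. There is a homogeneous symplectomorphism $\Theta$ from a conic neighbourhood $\mathcal U\subset\{\eta>0\}$ of $\Gamma$ onto a conic neighbourhood of $\mathcal C$, such that $\Theta(\Gamma)=\mathcal C$ and $p_2\circ\Theta=e\,\xi\eta$, where $e$ is positive and homogeneous of degree zero.*

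We will also use a consequence of Taylor's formula. Near $\Gamma$, every real smooth function that is homogeneous of degree one can be written as
$$a\eta+c\xi,\tag{5.1}$$
where $a$ is a real function on $N$ and $c$ is real and homogeneous of degree zero.

### 5.1. Classical completeness

Fix an energy $E$ and a component $N$. By Lemma 5.3 and (5.1), the function $(p\circ\Theta-E)/e$ equals $\xi\eta+a\eta+c\xi$ up to a symbol of order zero. Since
$$\xi\eta+a\eta+c\xi=(1+c/\eta)(\xi+a)\eta-ac,$$
we have, for large $\eta$,
$$p\circ\Theta-E=e\,(1+c/\eta)\,K,$$
with $K$ of the form (4.1). On this energy level, the flows of $H_p$ and $H_K$ therefore correspond under $\Theta$, up to a change of speed bounded above and below.

If (d) fails, Theorem 4.1(d) now gives an incomplete trajectory of $H_p$. Conversely, along an incomplete trajectory we have $|\zeta|\to\infty$ in finite time while $p$ is constant. The direction of $\zeta$ then approaches $\Sigma$, and hence a single component $N$. In the model, $\eta\to\infty$ in finite time, so the foliation of $N$ is not linearisable. Thus (b) and (d) are equivalent.

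The same argument applies to $p_2$ with $E=0$. A trajectory of $H_{p_2}$ cannot reach the zero section in finite time, because $\frac{d}{d\tau}|\zeta|=O(|\zeta|^2)$. Thus (c) and (d) are equivalent.

### 5.2. A normal form for the operator

We use the standard calculus of pseudodifferential operators and of Fourier integral operators associated with canonical graphs [9, Sections 18.1 and 25.3]. Specifically, operators of order zero are bounded on $L^2$, elliptic operators have microlocal inverses, and Egorov's theorem holds. We write $A\equiv A'$ on an open cone if the microsupport of $A-A'$ does not meet that cone.

We first record a fact about cutoffs. Let $Q\in\Psi^2$, and let $S\in\Psi^0$ satisfy $S\equiv0$ or $S\equiv1$ near each component of $\operatorname{Char}Q$. Then $Q$ is elliptic on the microsupport of $[Q,S]\in\Psi^1$. Hence
$$QS=(S+S')Q\quad\text{modulo smoothing operators},\tag{5.2}$$
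where $S'\in\Psi^{-1}$ has microsupport disjoint from $\operatorname{Char}Q$. In particular, $S$ is bounded on $D_{\max}(Q)$.

Fix a component $N$, and take $\mathcal U$ of the form $\{|\xi|<\delta\eta\}$. The Maslov bundle of the graph of $\Theta$ is a flat line bundle over a space homotopy equivalent to a torus, so it is trivial as a complex line bundle. There is therefore a classical Fourier integral operator $G\colon L^2(N)\to L^2(M)$ of order zero, associated with $\Theta$ and elliptic near $\Gamma$.

By Egorov's theorem, $G^*PG\in\Psi^2(N)$, and near $\Gamma$ its principal symbol is a positive multiple of $\xi\eta$. After composing $G$ with an element of $\Psi^0(N)$, this symbol is exactly $\xi\eta$ near $\Gamma$. The difference between $G^*PG$ and the operator (2.1) with $a=b=0$ is then formally symmetric, and of order one near $\Gamma$. Its principal symbol there is real, and so has the form (5.1).

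Now replace $G$ by $G(1+G_1)$, where $G_1\in\Psi^{-1}(N)$ has principal symbol $-c/(2\eta)$ near $\Gamma$. This removes the term $c\xi$. Let $P_0$ be the operator (2.1) with the remaining function $a$ and with $b=0$, and let $G'$ be a microlocal inverse of $G$. After shrinking $\mathcal U$, there is $R\in\Psi^0(N)$ such that
$$G^*PG\equiv P_0+R\ \text{ and }\ G'G\equiv1\ \text{ on }\mathcal U,\qquad GG'\equiv1\ \text{ on }\Theta(\mathcal U).\tag{5.3}$$
Consequently, for every $T\in\Psi^0(N)$ with microsupport in $\mathcal U$,
$$PGT=(G')^*(P_0+R)T\quad\text{modulo smoothing operators}.\tag{5.4}$$
Note that $\mathcal U\cap\operatorname{Char}P_0=\Gamma$. If also $T\equiv1$ near $\Gamma$, then (5.2) and (5.4) show that $GT$ is bounded from $D_{\max}(P_0)$ to $D_{\max}(P)$.

### 5.3. The case where every component is linearisable

Let $u\in D_{\max}(P)$. For each component of $\Sigma$, choose $S\in\Psi^0(M)$ with microsupport in $\Theta(\mathcal U)$ and with $S\equiv1$ near $\mathcal C$. By elliptic regularity, $u$ differs from the sum of the functions $Su$ by an element of $H^2(M)\subset D_{\min}(P)$. It therefore suffices to show that each $Su$ lies in $D_{\min}(P)$.

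By (5.2), $Su\in D_{\max}(P)$. Let $v=G'Su$. Its wavefront set lies in $\mathcal U$, and $Gv-Su$ is smooth. By (5.3), $v\in D_{\max}(P_0)$. Choose $T\in\Psi^0(N)$ with microsupport in $\mathcal U$, such that $T\equiv1$ near $\Gamma$ and near the wavefront set of $v$. With the operators $J_n$ of Theorem 4.1(a), set
$$u_n=GTJ_nv .$$
Since $\nabla_Y$ is elliptic on $\mathcal U$ and $\nabla_Y^jJ_nv\in L^2$ for every $j$, the functions $u_n$ are smooth. They are bounded in $D_{\max}(P)$, and converge in $L^2$ to $GTv$, which differs from $Su$ by a smooth function. By (F2), $Su\in D_{\min}(P)$. Hence (d) implies (a).

### 5.4. The case where some component is not linearisable

Let $N$ be such a component, and let $u_\nu=e^{i\nu y}u_0$ be the functions of Section 4.3. Choose $T\in\Psi^0(N)$ with microsupport in $\mathcal U$ and with $T\equiv1$ near $\Gamma$.

On the band, $Xy=0$ and $Yy>0$, so $dy$ takes values in $\Gamma$. If $S\in\Psi^0(N)$ has microsupport disjoint from $\Gamma$, then non-stationary phase gives
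$$\|S(e^{i\nu y}\varphi)\|=O(\nu^{-\infty})\qquad\text{for every }\varphi\in C_c^\infty(B).\tag{5.5}$$
Approximating $u_0$ in $L^2$ by such functions $\varphi$, we obtain $\|Tu_\nu-u_\nu\|\to0$.

Next, (5.2) gives $P_0T=(T+T')P_0$ modulo smoothing operators, where $T+T'\equiv1$ near $\Gamma$. The leading term of (4.8) has the form $\nu e^{i\nu y}\varphi$ with $\varphi\in C_c^\infty(B)$. Hence (5.5) gives $\|P_0Tu_\nu-P_0u_\nu\|=O(1)$, while $\|P_0u_\nu\|=O(\nu)$.

The functions $GTu_\nu$ belong to $D_{\max}(P)$. By (5.3) and Theorem 4.1(b),
$$\operatorname{Im}\langle PGTu_\nu,GTu_\nu\rangle=\operatorname{Im}\langle P_0Tu_\nu,Tu_\nu\rangle+O(1)=-\frac\nu2+o(\nu).$$
This is nonzero for large $\nu$, so by (F1) the operator $P$ is not essentially self-adjoint. Hence (a) implies (d), and the proof of Theorem 5.1 is complete.

Corollary 5.2 follows because Lorentzian symbols are of real principal type, and the Hamiltonian flow of the dual metric is the geodesic flow up to a constant change of speed.

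## 6. Discussion

We have shown that classical and quantum completeness coincide for second-order operators of real principal type on closed surfaces, and that both are decided by one-dimensional return maps. If a leaf spirals onto a closed leaf, it lies in a band of finite area, along which both trajectories and waves escape to infinite frequency. The rate of spiralling plays no part. Otherwise, Denjoy's inequality provides scale functions $h_n$ that are preserved by the flow up to errors of size $h_n^2$. The same functions confine classical trajectories and give the mollifiers that identify the minimal and maximal domains.

In particular, on a closed Lorentzian surface essential self-adjointness depends only on the topology of the null foliations. It is insensitive to magnetic fields, potentials and the Diophantine type of the rotation numbers.

Our results do not cover the conjecture of [3] outside this setting. The dimension is used in the classification of the return maps and in (3.2). Definition 2.1 excludes singular points of the characteristic foliation. The order is used because an error of size $h_n^2$ in (3.3) compensates for exactly one lost derivative, so operators of higher order would require more accurate mollifiers.

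## Appendix A. The symplectic normal form

In this appendix, we prove Lemma 5.3. It is a homogeneous version of the coisotropic neighbourhood theorem [7], and the proof is by Moser's method.

Let $\theta$ and $\theta_N$ be the Liouville forms of $T^*M$ and $T^*N$, let $\pi\colon\mathcal C\to N$ be the projection, and let $X$ span the foliation of $N$. The form $\theta$ annihilates the radial vector field. Hence, at each $q\in\mathcal C$, its restriction to $\mathcal C$ is the pull-back of a covector $j(q)\in T^*_{\pi(q)}N$. The map $j$ is homogeneous of degree one.

If $j(q)=0$, then $\theta$ is proportional to $dp_2$ at $q$, which contradicts Definition 2.1. Moreover, $j(q)(X)=0$, since $\theta(H_{p_2})=2p_2=0$. Using a partition of unity, choose $Y$ such that $j(q)(Y)>0$ for all $q$. Then $(X,Y)$ is a frame, so the closed surface $N$ is a torus. The map $j\colon\mathcal C\to\Gamma$ is a diffeomorphism, and by construction $j^*\theta_N=\theta|_{\mathcal C}$.

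We now extend $j$. Let $\gamma$ be a one-form on $N$ with $\gamma(X)=1$. Choose a dilation-invariant vector field $\mathbf n$ along $\mathcal C$ such that
$$d\theta(\mathbf n,\cdot)|_{T\mathcal C}=(\eta\circ j)\,\pi^*\gamma .$$
It is transverse to $\mathcal C$, because $d\theta(\mathbf n,H_{p_2})\ne0$. Choose $\mathbf n'$ along $\Gamma$ in the same way, using $d\theta_N$ and the form $\eta\gamma$. Extend $j$ to a homogeneous diffeomorphism of conic neighbourhoods whose derivative sends $\mathbf n$ to $\mathbf n'$.

The symplectic forms $\Omega_0=d\theta$ and $\Omega_1=j^*d\theta_N$ then agree on the full tangent space at each point of $\mathcal C$. So do their primitives $\theta_0=\theta$ and $\theta_1=j^*\theta_N$, which are their contractions with the radial vector field. Since $N$ is compact, the forms $\Omega_r=(1-r)\Omega_0+r\Omega_1$, for $0\le r\le1$, are symplectic on a conic neighbourhood of $\mathcal C$.

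Define vector fields $\mathbf v_r$ by $\Omega_r(\mathbf v_r,\cdot)=\theta_0-\theta_1$. They are dilation-invariant and vanish on $\mathcal C$, so their flow $\Phi_r$ is defined for $0\le r\le1$ on a smaller conic neighbourhood. By Cartan's formula, $\Phi_r^*\Omega_r$ is independent of $r$. Therefore $\Theta=(j\circ\Phi_1)^{-1}$ is a homogeneous symplectomorphism taking $\Gamma$ to $\mathcal C$.

Finally, $p_2\circ\Theta$ and $\xi\eta$ are both homogeneous of degree two, and both vanish on $\Gamma$ with nonzero differential. Their quotient $e$ is thus smooth, non-vanishing and homogeneous of degree zero near $\Gamma$. Replacing $X$ by $-X$ if necessary makes it positive. ∎
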